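\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Li{\operatorname{Li}}
\def\ee{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The Hardy--Ramanujan expansion and an exact formula\\ for partitions into powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_s(n)$ be the number of partitions of $n$ into $s$th powers. When $s=1$ it is determined exactly by the Hardy--Ramanujan sum of Bessel functions, one for each root of unity. We prove that the corresponding sum fails to do this for every $s\ge 2$. For squares its error exceeds $p_2(n)^{1/4}$ for a positive proportion of all $n$. The missing terms are indexed by sums of $s$th roots of integers, and including them saves a power of $n$ in the exponent of the error. For squares the error becomes $O(\exp(n^{2/9+\ee}))$, and $2/9$ is optimal for this expansion. The completed series diverges, but after smoothing and Abel summation its terms at $q=1$ give an exact formula for $p_s(n)$.
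\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Fix an integer $s\ge 2$. The number $p_s(n)$ of partitions of $n$ into $s$th powers has the generating function
\begin{equation}\label{gen}
P(q):=\sum_{n=0}^\infty p_s(n)q^n=\prod_{m=1}^\infty\frac1{1-q^{m^s}}.
\end{equation}
In the excluded case $s=1$, Hardy and Ramanujan \cite{HR} attached a Bessel function to each root of unity. They showed that the roots of order up to about $\sqrt n$ give $p_1(n)$ with an error tending to zero, and Rademacher \cite{Ra} modified their terms to obtain a convergent series. For $s\ge2$ only the leading asymptotics are stated in \cite[p.~111]{HR}. The proof was supplied by Wright \cite{Wr34}, who found the following analogs of the ingredients of the Hardy--Ramanujan formula.

Write $e(z):=e^{2\pi iz}$ and take principal values of all powers. Throughout, $h/k$ is a reduced fraction in $[0,1)$. Put $\omega_\ell:=e(h\ell^s/k)$, let $k_0$ be the least positive integer with $k\mid k_0^s$, and define
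\begin{equation}\label{AC}
A_{hk}:=\frac{\Gamma(1+1/s)}{k}\sum_{\ell=1}^k\Li_{1+1/s}(\omega_\ell),\qquad
C_{hk}:=\Bigl(\frac{k_0}{2\pi}\Bigr)^{s/2}\prod_{\substack{1\le\ell\le k\\ \omega_\ell\ne1}}(1-\omega_\ell)^{\ell/k-1/2},
\end{equation}
where $\Li_w(z):=\sum_{m\ge1}z^mm^{-w}$. The Bessel function is replaced by
\begin{equation}\label{phi}
J(B,x):=x^{-3/2}\phi\bigl(Bx^{1/s}\bigr)\qquad\text{for}\qquad
\phi(z):=\sum_{m=0}^\infty\frac{z^m}{m!\,\Gamma(m/s-1/2)}.
\end{equation}
With the notation
\begin{equation*}
b:=\zeta(-s)/2,\qquad x:=n+b,\qquad X:=x^{1/(s+1)},
\end{equation*}
the analog of the Hardy--Ramanujan sum is
\begin{equation}\label{HN}
H_N(n):=\sum_{h/k\,:\ k\le N}e(-nh/k)\,C_{hk}\,J(A_{hk},x).
\end{equation}

Wright proved that the term with $k=1$ approximates $p_s(n)$ with an exponentially smaller error, and he gave a refinement involving further roots of unity. Simpler treatments of the resulting expansion in powers of $1/X$ are due to Vaughan \cite{Va15}, Gafni \cite{Ga}, Tenenbaum, Wu and Li \cite{TWL} and O'Sullivan \cite{OS}. Zagier \cite{Za} returned to the contributions of all the roots of unity, derived a formula of the type \eqref{HN}, and examined it numerically. He found that the terms behave erratically: for $p_2(100000)$, those with $k=1,\dots,5$ have $60$, $27$, $4$, $33$ and $16$ digits.

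This leaves the question of whether $H_N(n)$, or some completion of it, determines $p_s(n)$. As far as we know, the error bounds in the literature all have the form $\exp(cX)$ with $c>0$, as does $p_s(n)$ itself, and no exact series of Bessel type has been given for any $s\ge2$.

\subsection{Main results}
Implied constants depend at most on $s$ and on an arbitrarily small $\ee>0$. In estimates, $n$ is assumed to be large in terms of these. Our first result says that the Hardy--Ramanujan theorem does not extend to any $s\ge2$.

\begin{theorem}\label{thmH}
There are constants $\rho^*>0$ and $N_0$ and a bounded function $f$, all depending only on $s$, so that
\begin{equation}\label{Herr}
p_s(n)-H_N(n)=x^{-3/2}X\,e^{\rho^*X}\Bigl(f(n)+O(1/X)\Bigr)
\end{equation}
uniformly for $N_0\le N\le\exp(n^{1/(s+2)})$. Moreover, $|f(n)|$ exceeds a positive constant on a set of positive lower density.
\end{theorem}

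Both $\rho^*$ and $f$ are described in Section \ref{secH}. For squares we have $\rho^*>0.85$, while $\log p_2(n)\sim(3.307\ldots)X$. Hence the error in \eqref{Herr} exceeds $p_2(n)^{1/4}$ for a positive proportion of all $n$.

To describe the terms that are missing from $H_N(n)$, set
\begin{equation*}
\mathcal V:=\bigl\{v\in\C\ :\ \Re v>0,\ \ i^{s-1}v^s\in\Z\bigr\}
\end{equation*}
and let $\mathcal M$ be the set of finite sums of elements of $\mathcal V$, with repetitions and the empty sum allowed. The set $\mathcal V$ lies on $s$ rays, and
\begin{equation}\label{cone}
|\arg\mu|\le\frac\pi2-\frac\pi{2s}\qquad(0\ne\mu\in\mathcal M).
\end{equation}
It follows that bounded subsets of $\mathcal M$ are finite. Call $(\ell,v)$ \emph{admissible} for $h/k$ if $1\le\ell\le k$, $v\in\mathcal V$ and $i^{s-1}v^s\equiv h\ell^s\bmod k$. Define coefficients $\gamma_{hk}(\mu)$ by
\begin{equation}\label{dual}
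\Pi_{hk}(w):=\prod_{(\ell,v)\text{ admissible}}\frac1{1-e(-\ell/k)e^{-vw}}
=\sum_{\mu\in\mathcal M}\gamma_{hk}(\mu)e^{-\mu w}\qquad\Bigl(|\arg w|<\frac\pi{2s}\Bigr).
\end{equation}
For example, if $s=2$ then $\mathcal V=\{e^{\pm\pi i/4}\sqrt j:j\ge1\}$ and $\gamma_{01}(e^{\pi i/4}y+e^{-\pi i/4}y')=r(y)r(y')$, where $r(y)$ counts the partitions of the real number $y$ into square roots of positive integers.

With $\kappa_k:=(2\pi/k)^{1+1/s}$, put
\begin{equation}\label{T}
T_{hk}(\mu;n):=e(-nh/k)\,C_{hk}\,\gamma_{hk}(\mu)\,J(A_{hk}-\kappa_k\mu,\,x).
\end{equation}
The \emph{height} of this term is $\max(k,|\mu|)$, and we let $S_N(n)$ be the sum of all terms of height at most $N$. The terms with $\mu=0$ make up $H_N(n)$. Finally, set
\begin{equation*}
\eta:=\max\Bigl(2^{1-s},\ \frac1{s(s-1)}\Bigr),\qquad
\nu:=\min\Bigl(\frac1{s+1},\ \frac{s\eta}{s+1-\eta}\Bigr).
\end{equation*}

\begin{theorem}\label{thmS}
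For $1\le N\le n^\nu$ we have
\begin{equation*}
p_s(n)=S_N(n)+O\Bigl(\exp\bigl(n^\ee(n/N)^{1/(s+1)}\bigr)\Bigr).
\end{equation*}
In particular, the error is $O(\exp(n^{2/9+\ee}))$ for squares with $N=n^{1/3}$, and it is $O(\exp(n^{1/5+\ee}))$ for cubes with $N=n^{1/5}$.
\end{theorem}

Apart from the factor $n^\ee$, this error is the size of the first omitted terms.

\begin{theorem}\label{thmL}
There is a $c>0$, depending only on $s$, with the following property. For all large $n$ and every $N\ge1$, some $\mu\in\mathcal M$ with $N<|\mu|\le N+1$ satisfies
\begin{equation*}
|T_{01}(\mu;n)|\ge\exp\Bigl(c\,(n/N)^{1/(s+1)}+c\,N^{s/(s+1)}\Bigr)\ge\exp\bigl(c\,n^{s/(s+1)^2}\bigr).
\end{equation*}
\end{theorem}

So the series of all the terms \eqref{T} diverges. If they are added one at a time in order of height, then every unit interval of heights contains a partial sum that misses $p_s(n)$ by at least $\frac12\exp(c\,n^{s/(s+1)^2})$. In this sense the exponent $2/9$ for squares is optimal. For $s\ge3$ we do not determine the optimal exponent: our results place it between $s/(s+1)^2$ and $(1-\nu)/(s+1)$. The gap comes only from the known bounds for Weyl sums.

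Despite the divergence, $p_s(n)$ can be recovered exactly, and the terms with $k=1$ are enough for this.

\begin{theorem}\label{thmE}
For every integer $n>1+2|b|$ we have
\begin{equation}\label{exact}
p_s(n)=\frac1{(2\pi)^{s/2}}\lim_{\delta\to0^+}\sum_{\mu\in\mathcal M}\gamma_{01}(\mu)\,e^{-\delta\mu}
\int_{-1}^1(1-|y|)\,J(A_{01}-\kappa_1\mu,\,x+y)\,dy,
\end{equation}
and the series converges absolutely for each $\delta>0$.
\end{theorem}

When $s$ is even, $b=0$ and \eqref{exact} holds for all $n\ge2$. The integral is a second difference of another generalized Bessel function; see \eqref{J2}. Formula \eqref{exact} is modeled on Vorono\"i's identity for the divisor function \cite{Vo}, and it is not intended as a fast method of computation.

The transformation formula behind all four theorems is due to Wright. Applying estimates from Waring's problem to $\log P$ follows \cite{Va15,Ga}. The optimal truncation of a divergent circle method expansion was studied for plane partitions by Govindarajan and Prabhakar \cite{GP}. The main new step here is to expand the whole product \eqref{dual} and control its terms uniformly in both $k$ and $\mu$.

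\subsection{The generalized Bessel function}
Hankel's formula for $1/\Gamma$ gives, for $x>0$,
\begin{equation}\label{hankel}
J(B,x)=\frac1{2\pi i}\int_{\mathcal C}t^{1/2}\exp\bigl(xt+Bt^{-1/s}\bigr)\,dt,
\end{equation}
where $\mathcal C$ comes from $-\infty$, circles the origin counterclockwise and returns to $-\infty$. We need the following case of Wright's theorem \cite{Wr35}; see also \cite[Sect.~2]{GLM}.

\begin{theorem}[Wright]\label{wright}
Put $Z:=(z/s)^{s/(s+1)}$. As $z\to\infty$ with $|\arg z|\le7\pi/8$,
\begin{equation}\label{wr}
\phi(z)=\frac{Z\,e^{(s+1)Z}}{\sqrt{2\pi(1+1/s)}}\Bigl(1+O(1/|Z|)\Bigr).
\end{equation}
In the remaining sector $\phi(z)$ is the sum of two such expressions, formed with the determinations of $\arg z$ near $\pi$ and near $-\pi$.
\end{theorem}

In that remaining sector both values of $Z$ have negative real part. Hence, with
\begin{equation*}
\rho(B):=(s+1)\Re\bigl((B/s)^{s/(s+1)}\bigr),
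\end{equation*}
we have
\begin{equation}\label{Jbd}
J(B,x)\ll(1+|B|)\exp\bigl(\max(\rho(B),0)\,X\bigr)\qquad(B\in\C,\ x\ge1).
\end{equation}
The function $\rho$ is continuous on $\C$, and for $B\ne0$,
\begin{equation}\label{rhopos}
\rho(B)>0\iff|\arg B|<\frac\pi2+\frac\pi{2s}.
\end{equation}

\section{The behavior of $P(q)$ near a root of unity}

\subsection{Bounds for $A_{hk}$, $C_{hk}$ and $\gamma_{hk}(\mu)$}

\begin{lemma}\label{lemA}
We have $|C_{hk}|\le k^{s/2}$ and $A_{hk}\ll k^{-1/s}\log2k$.
\end{lemma}
\begin{proof}
Since $\omega_{k-\ell}=\omega_\ell^{\pm1}$, pairing $\ell$ with $k-\ell$ shows that the product in \eqref{AC} has modulus $1$. Also $k_0\le k$, which gives the first bound.

By \cite[Thm.~4.2]{Va97}, $\sum_{\ell=1}^ke(a\ell^s/k)\ll k^{1-1/s}$ when $(a,k)=1$. Therefore
\begin{equation*}
A_{hk}=\sum_{m=1}^\infty\frac{\Gamma(1+1/s)}{m^{1+1/s}}\cdot\frac1k\sum_{\ell=1}^ke(mh\ell^s/k)
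\ll k^{-1/s}\sum_{m=1}^\infty\frac{(m,k)^{1/s}}{m^{1+1/s}}\ll k^{-1/s}\sum_{d\mid k}\frac1d.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemG}
For $r>0$ and $M\ge1$,
\begin{align}
\sum_{\mu\in\mathcal M}|\gamma_{hk}(\mu)|e^{-r|\mu|}&\le\exp\bigl(O(k^\ee r^{-s})\bigr),\label{g1}\\
\sum_{|\mu|\le M}|\gamma_{hk}(\mu)|&\le\exp\bigl(O(k^\ee M^{s/(s+1)})\bigr).\label{g2}
\end{align}
\end{lemma}
\begin{proof}
A unit has at most $2s$ roots of order $s$ modulo any prime power. Removing common powers of $p$, we see that $h\ell^s\equiv j\bmod p^a$ has at most $2s\,(j,p^a)$ solutions when $p\nmid h$. So there are $O(k^\ee(j,k))$ solutions modulo $k$. Each $j$ equals $i^{s-1}v^s$ for at most $s$ values of $v$, and $\sum_{1\le j\le y}(j,k)\le y\sum_{d\mid k}1$. It follows that for every $R>0$ there are $O(k^\ee R^s)$ admissible pairs with $|v|\le R$. Hence
\begin{equation*}
\sum_{(\ell,v)}e^{-a|v|}\ll k^\ee a^{-s}\qquad(a>0).
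\end{equation*}
We have $|\mu|\ge\Re\mu$, and $\Re v\ge|v|/s$ by \eqref{cone}. The left side of \eqref{g1} is therefore at most
\begin{equation*}
\prod_{(\ell,v)}\frac1{1-e^{-r|v|/s}}=\exp\Bigl(\sum_{m=1}^\infty\frac1m\sum_{(\ell,v)}e^{-mr|v|/s}\Bigr)\le\exp\bigl(O(k^\ee r^{-s})\bigr).
\end{equation*}
Taking $r=M^{-1/(s+1)}$ gives \eqref{g2}.
\end{proof}

By \eqref{cone} and this proof, both sides of \eqref{dual} converge absolutely and locally uniformly in the stated sector. We will also use the inequality
\begin{equation}\label{decay}
\Re\bigl(\mu t^{-1/s}\bigr)\ge\frac{|\mu|\,\Re t}{s\,|t|^{1+1/s}}\qquad(\mu\in\mathcal M,\ \Re t>0).
\end{equation}
To see it, write $|\arg t|=\pi/2-\theta$, so that $\sin\theta=\Re t/|t|$. Then $|\arg(\mu t^{-1/s})|\le\pi/2-\theta/s$, and $\sin(\theta/s)\ge(\sin\theta)/s$.

\subsection{The transformation formula}
The next result is Wright's \cite{Wr34}; see also \cite{Sc,Za}. Since our notation differs from his, we include a proof.

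\begin{prop}\label{trans}
For $\Re t>0$,
\begin{equation}\label{tr}
P\bigl(e(h/k)e^{-t}\bigr)=C_{hk}\,t^{1/2}\exp\bigl(A_{hk}t^{-1/s}+bt\bigr)\,\Pi_{hk}\bigl(\kappa_kt^{-1/s}\bigr).
\end{equation}
\end{prop}
\begin{proof}
By analytic continuation we may take $t>0$. Let $\mathcal D:=-t\,d/dt$ and
\begin{equation*}
g_\ell(z):=\frac{tz^s}{\omega_\ell^{-1}e^{tz^s}-1}=\mathcal D\log\frac1{1-\omega_\ell e^{-tz^s}}.
\end{equation*}
Apply Poisson summation on $[0,\infty)$ to each residue class modulo $k$. As $g_k(0)=1$, we get
\begin{equation}\label{pois}
\frac12+\mathcal D\log P\bigl(e(h/k)e^{-t}\bigr)=\frac1k\sum_{r\in\Z}\ \sum_{\ell\bmod k}\int_0^\infty g_\ell(z)\,e\bigl(r(z-\ell)/k\bigr)\,dz,
\end{equation}
with the sum over $r$ taken symmetrically. The terms with $r=0$ give $\mathcal D(A_{hk}t^{-1/s})$.

We have $g_{-\ell}(-z)=g_\ell(z)+\chi tz^s$, where $\chi=1$ for odd $s$ and $\chi=0$ for even $s$. So for $r\ge1$ the integrals indexed by $(r,\ell)$ and $(-r,-\ell)$ add up to
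\begin{equation}\label{pair}
\int_0^\infty g_\ell(z)\,e\bigl(r(z-\ell)/k\bigr)\,dz+\int_{-\infty}^0\bigl(g_\ell(z)+\chi tz^s\bigr)\,e\bigl(r(z-\ell)/k\bigr)\,dz.
\end{equation}
The poles of $g_\ell$ in the upper half-plane are the points $z_v:=i(2\pi/(kt))^{1/s}v$ with $(\ell,v)$ admissible, and the residue at $z_v$ is $z_v/s$.

Rotate both paths in \eqref{pair} onto one ray in the upper half-plane that contains no pole. To justify this, use the arcs $t|z|^s=2\pi(j+1/2)/k$ with $j\to\infty$ through the integers. On them $g_\ell(z)/z^s$ is bounded, the first factor of each integrand decays rapidly near its half of the real axis, and the second factor decays exponentially elsewhere. Thus \eqref{pair} equals
\begin{equation*}
2\pi i\sum_v\frac{z_v}s\,e\bigl(r(z_v-\ell)/k\bigr)-\chi t\,e(-r\ell/k)\,s!\Bigl(\frac{ik}{2\pi r}\Bigr)^{s+1}.
\end{equation*}
Now $e(z_v/k)=\exp(-v\kappa_kt^{-1/s})$ and $\mathcal Dz_v=z_v/s$, so the residues contribute $\mathcal D\log\Pi_{hk}(\kappa_kt^{-1/s})$ to \eqref{pois}. In the last term the sum over $\ell$ forces $k\mid r$. Its total contribution is $-\chi t\,s!\,(i/2\pi)^{s+1}\zeta(s+1)$, which is $\mathcal D(bt)$ by the functional equation of $\zeta$. This proves \eqref{tr} up to a constant factor.

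To find the constant, let $t\to0^+$, so that $\Pi_{hk}(\kappa_kt^{-1/s})\to1$. With $\zeta(w,a)$ the Hurwitz zeta function,
\begin{equation*}
\log P\bigl(e(h/k)e^{-t}\bigr)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{\Gamma(w)}{(k^st)^{w}}\sum_{\ell=1}^k\Li_{1+w}(\omega_\ell)\,\zeta(sw,\ell/k)\,dw.
\end{equation*}
Move the line of integration to $\Re w=-1/2$. The pole at $1/s$ gives $A_{hk}t^{-1/s}$. The summands with $\omega_\ell=1$ combine to $\Gamma(w)(k_0^st)^{-w}\zeta(1+w)\zeta(sw)$, whose residue at $0$ is $\frac12\log\bigl(k_0^st/(2\pi)^s\bigr)$. Every other summand has residue $(\ell/k-1/2)\log(1-\omega_\ell)$ there. The constant is therefore $C_{hk}$.
\end{proof}

\section{The size of $T_{hk}(\mu;n)$}

\subsection{Upper bounds}
By \eqref{cone} and \eqref{rhopos}, $\rho(-\kappa_k\mu)\le0$ for all $\mu\in\mathcal M$. So a term can only grow exponentially with $n$ because of the shift by $A_{hk}$. The next lemma measures the effect of this shift.

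\begin{lemma}\label{lemR}
We have $\max\bigl(\rho(A_{hk}-\kappa_k\mu),0\bigr)\ll(k+|\mu|)^{-1/(s+1)}\log2k$.
\end{lemma}
\begin{proof}
Put $a:=|A_{hk}|+k^{-1/s}$ and $\lambda:=\kappa_k\mu$. If $|\lambda|\le2a$ then $|\rho(A_{hk}-\lambda)|\ll a^{s/(s+1)}$. If $|\lambda|>2a$ then $\rho$ has Lipschitz constant $O(|\lambda|^{-1/(s+1)})$ on the disk of radius $a$ about $-\lambda$, and $\rho(-\lambda)\le0$. In both cases
\begin{equation*}
\max\bigl(\rho(A_{hk}-\lambda),0\bigr)\ll a\,(a+|\lambda|)^{-1/(s+1)}.
\end{equation*}
Now use $a\ll k^{-1/s}\log2k$ and $a+|\lambda|\ge k^{-1-1/s}(k+|\mu|)$.
\end{proof}

\begin{prop}\label{tail}
For $1\le N\le M$,
\begin{align}
\sum_{N<\max(k,|\mu|)\le M}|T_{hk}(\mu;n)|&\le\exp\Bigl(O\bigl(M^{s/(s+1)+\ee}+XN^{-1/(s+1)}\log2N\bigr)\Bigr),\label{t1}\\
\sum_{N<k\le M}|T_{hk}(0;n)|&\le\exp\Bigl(O\bigl(\log2M+XN^{-1/(s+1)}\log2N\bigr)\Bigr).\label{t2}
\end{align}
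\end{prop}
\begin{proof}
Consider a term of height $R\in(N,M]$. We have $R^{-1/(s+1)}\log2R\ll N^{-1/(s+1)}\log2N$, so \eqref{Jbd} and Lemmas \ref{lemA} and \ref{lemR} give
\begin{equation*}
T_{hk}(\mu;n)\ll M^{1+s/2}\,|\gamma_{hk}(\mu)|\exp\Bigl(O\bigl(XN^{-1/(s+1)}\log2N\bigr)\Bigr).
\end{equation*}
There are at most $M^2$ fractions $h/k$. Then \eqref{t1} follows from \eqref{g2}, and \eqref{t2} follows from $\gamma_{hk}(0)=1$.
\end{proof}

\subsection{Lower bounds}
Let $v_0:=e^{i(\pi/2-\pi/(2s))}$. This generates a boundary ray of the sector \eqref{cone}, and $v_0j^{1/s}\in\mathcal V$ for all $j\ge1$. Note also that $A_{01}=\Gamma(1+1/s)\zeta(1+1/s)>0$, and that $\gamma_{01}(\mu)$ is the number of partitions of $\mu$ into elements of $\mathcal V$.

\begin{lemma}\label{lemB}
Let $y\ge1$ and $B:=A_{01}-\kappa_1v_0y$. Then $|B|\asymp y$, $|\arg B|<3\pi/4$ and $\rho(B)\gg y^{-1/(s+1)}$.
\end{lemma}
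\begin{proof}
Since $\Im B=-\kappa_1y\Im v_0$, we have $|B|\asymp y$. The point $-\kappa_1v_0y$ has argument $-\pi/2-\pi/(2s)$. Adding $A_{01}$ turns it towards the positive real axis through an angle $\psi>0$ with $\sin\psi=A_{01}\Im v_0/|B|$. So $\psi\gg1/y$ and $|\arg B|=\pi/2+\pi/(2s)-\psi$. Therefore
\begin{equation*}
\rho(B)=(s+1)\,|B/s|^{s/(s+1)}\sin\Bigl(\frac{s\psi}{s+1}\Bigr)\gg y^{-1/(s+1)}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmL}]
Let $D:=\lfloor N^{s/(s+1)}/2\rfloor$. Then $2\sum_{D<j\le2D}j^{1/s}\le(2D)^{1+1/s}\le N$, so there is a positive integer $m$ for which
\begin{equation*}
y:=m+2\sum_{D<j\le2D}j^{1/s}
\end{equation*}
lies in $(N,N+1]$. Put $\mu:=v_0y$. Write $m$ as a sum of ones, and write each $2j^{1/s}$ either as $j^{1/s}+j^{1/s}$ or as the single part $(2^sj)^{1/s}$. Since $2^sj>2D$, these choices give distinct partitions. Hence $\gamma_{01}(\mu)\ge2^D$.

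By Lemma \ref{lemB}, formula \eqref{wr} applies to $J(A_{01}-\kappa_1\mu,x)$ for large $n$, uniformly in $N$. For some $c'>0$ it gives
\begin{equation*}
|T_{01}(\mu;n)|\gg n^{-3/2}\,2^D\exp\bigl(c'(n/N)^{1/(s+1)}\bigr).
\end{equation*}
One of the numbers $(n/N)^{1/(s+1)}$ and $N^{s/(s+1)}$ is at least $n^{s/(s+1)^2}$. So the factor $n^{-3/2}$ and the implied constant may be absorbed by decreasing the constant in the exponent, and both inequalities of the theorem follow.
\end{proof}

\section{The sum $S_N(n)$}

In this section we prove Theorem \ref{thmS}. Assume $1\le N\le n^\nu$ and set
\begin{equation*}
E:=(n/N)^{1/(s+1)},\qquad\sigma:=E/n,\qquad\text{so that}\qquad\sigma N=E^{-s}.
\end{equation*}
The two conditions in the definition of $\nu$ are equivalent to
\begin{equation}\label{cond}
N^{s/(s+1)}\le E\qquad\text{and}\qquad\sigma^{-(1-\eta)/s}\le E.
\end{equation}
We apply Cauchy's formula on the circle $q=e(\alpha)e^{-\sigma}$, with $\alpha$ taken modulo $1$. For $k\le N$, the \emph{major arc} at $h/k$ is given by $|k\alpha-h|\le E^{-s}/(2\pi)$. Since $s^2\ge s+1$, \eqref{cond} implies $N\le E^s$, and so these arcs are disjoint. The rest of the circle forms the \emph{minor arcs}.

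\subsection{The minor arcs}
Let $W(\alpha,K):=\sum_{1\le j\le K}e(\alpha j^s)$ for $K\ge1$. We use two standard estimates, in which $(a,k)=1$. If $|\alpha-a/k|\le k^{-2}$, then
\begin{equation}\label{weyl}
W(\alpha,K)\ll K^{1+\ee}\bigl(k^{-1}+K^{-1}+kK^{-s}\bigr)^\eta.
\end{equation}
With the exponent $2^{1-s}$ this is Weyl's inequality \cite[Lemma~2.4]{Va97}, and with the exponent $1/(s(s-1))$ it is \cite[Thm.~5]{Bo}. Secondly, \cite[Thms.~4.1, 4.2 and Lemma~2.8]{Va97} give
\begin{equation}\label{vau}
W(\alpha,K)\ll KQ^{-1/s}+Q^{1/2+\ee}\qquad\text{for}\qquad Q:=k+K^s|k\alpha-a|.
\end{equation}
Write $\|\alpha\|$ for the distance from $\alpha$ to $\Z$.

\begin{lemma}\label{inv}
There is a $c=c(s,\ee)$ with the following property. If $|W(\alpha,K)|>U\ge cK^{1-\eta+\ee}$, then some positive integer $k$ satisfies $k\ll(K/U)^s$ and $\|k\alpha\|\ll U^{-s}$.
\end{lemma}
\begin{proof}
By Dirichlet's theorem there are coprime $a$ and $k$ with $1\le k\le K^{s-1}$ and $|k\alpha-a|\le K^{1-s}$. If $c$ is large, then \eqref{weyl} rules out $k>K$. Hence $Q\le2K$. As $\eta\le1/2$, the second term in \eqref{vau} contributes at most $U/2$. So $Q\ll(K/U)^s$, which gives both claims.
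\end{proof}

\begin{prop}\label{minor}
On the minor arcs we have $\log P\bigl(e(\alpha)e^{-\sigma}\bigr)\ll En^\ee\log n$.
\end{prop}
\begin{proof}
Put $R:=\sigma^{-1}\log^2n$ and $U:=En^\ee$. In
\begin{equation*}
\log P\bigl(e(\alpha)e^{-\sigma}\bigr)=\sum_{m=1}^\infty\frac1m\sum_{j=1}^\infty e(m\alpha j^s)\,e^{-\sigma mj^s},
\end{equation*}
the terms with $mj^s>R$ contribute at most $\sum_{r>R}re^{-\sigma r}\ll1$. If $|W(m\alpha,K)|\le U$ whenever $mK^s\le R$, then partial summation bounds the remaining terms by $O(U\log n)$, as required.

Suppose instead that $|W(m\alpha,K)|>U$ for some $m$ and $K$ with $mK^s\le R$. By \eqref{cond}, $K^{1-\eta}\le E\log n$. Also $K\le n$, so Lemma \ref{inv} applies with $\ee/2$ in place of $\ee$. It provides a $k$ with
\begin{equation*}
km\ll R\,U^{-s}=Nn^{-s\ee}\log^2n,\qquad\|km\alpha\|\ll E^{-s}n^{-s\ee}.
\end{equation*}
Reducing the corresponding fraction to lowest terms, we find that $\alpha$ lies on a major arc. This is a contradiction.
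\end{proof}

\subsection{The major arcs}
Fix $h/k$ with $k\le N$ and put $Y:=1/(kE^s)=\sigma N/k$, so that $\sigma\le Y\le1$. By Proposition \ref{trans}, the major arc at $h/k$ contributes
\begin{equation}\label{arc}
e(-nh/k)\,C_{hk}\sum_{\mu\in\mathcal M}\gamma_{hk}(\mu)\,I(A_{hk}-\kappa_k\mu)
\end{equation}
to $p_s(n)$, where
\begin{equation*}
I(B):=\frac1{2\pi i}\int_{\sigma-iY}^{\sigma+iY}t^{1/2}\exp\bigl(xt+Bt^{-1/s}\bigr)\,dt.
\end{equation*}
We split the sum at $|\mu|=M:=N\log^2n$. Note that $x\sigma\le2E$.

\begin{lemma}\label{large}
We have
$\displaystyle\sum_{|\mu|>M}\bigl|\gamma_{hk}(\mu)\,I(A_{hk}-\kappa_k\mu)\bigr|\le\exp\bigl(O(En^\ee)\bigr).$
\end{lemma}
\begin{proof}
On the path of integration $k|t|\le2kY=2\sigma N=2E^{-s}$. By \eqref{decay} and Lemma \ref{lemA},
\begin{equation*}
\Re\bigl(\kappa_k\mu t^{-1/s}\bigr)\ge\frac{|\mu|}{2sN}\,(k|t|)^{-1/s},\qquad
A_{hk}t^{-1/s}\ll(k|t|)^{-1/s}\log n.
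\end{equation*}
Since $|\mu|/N>\log^2n$ and $(k|t|)^{-1/s}\ge E/2$, it follows that
\begin{equation*}
\Re\bigl((A_{hk}-\kappa_k\mu)t^{-1/s}\bigr)\le-r|\mu|\qquad\text{for}\qquad r:=\frac E{8sN}.
\end{equation*}
Thus $I(A_{hk}-\kappa_k\mu)\ll e^{2E-r|\mu|}$. Now apply \eqref{g1}, noting that $r^{-s}\ll(N/E)^s\le E$ by \eqref{cond}.
\end{proof}

\begin{lemma}\label{small}
If $|\mu|\le M$ and $B=A_{hk}-\kappa_k\mu$, then $|J(B,x)-I(B)|\le\exp\bigl(O(E\log n)\bigr)$.
\end{lemma}
\begin{proof}
Let $Y':=Y\log^2n$. In \eqref{hankel}, take $\mathcal C$ to be the segment from $\sigma-iY'$ to $\sigma+iY'$ together with the two horizontal rays going left from its ends. We must bound the integral over the part of $\mathcal C$ with $|\Im t|\ge Y$.

On the vertical pieces of this part, $\Re(\mu t^{-1/s})\ge0$ by \eqref{decay}. Hence
\begin{equation*}
\Re\bigl(xt+Bt^{-1/s}\bigr)\le x\sigma+|A_{hk}|Y^{-1/s}\ll E\log n.
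\end{equation*}
Since $k\le N$ we have $B\ll k^{-1-1/s}M$. On the horizontal rays, therefore,
\begin{equation*}
\frac d{dt}\bigl(Bt^{-1/s}\bigr)\ll M(kY')^{-1-1/s}=n(\log n)^{-2/s}.
\end{equation*}
So $\Re(xt+Bt^{-1/s})$ decreases at a rate of at least $x/2$ as $t$ moves left along either ray. The lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmS}]
On our circle $|q^{-n}|=e^E$. By Proposition \ref{minor}, the minor arcs contribute at most $\exp(O(En^{2\ee}))$ to $p_s(n)$.

There are at most $N^2$ major arcs, and $|C_{hk}|\le N^{s/2}$ on each. In \eqref{arc}, discard the terms with $|\mu|>M$ by Lemma \ref{large}. In the other terms replace $I$ by $J$, using Lemma \ref{small} and \eqref{g2}. Since $M^{s/(s+1)}\le E\log^2n$ by \eqref{cond}, we obtain
\begin{equation*}
p_s(n)=\sum_{h/k\,:\ k\le N}\ \sum_{|\mu|\le M}T_{hk}(\mu;n)+O\bigl(\exp(En^{3\ee})\bigr).
\end{equation*}
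By \eqref{t1}, the terms with $N<|\mu|\le M$ may be moved into the error. As $\ee$ is arbitrary, the proof is complete.
\end{proof}

\section{The asymptotic behavior of $p_s(n)-H_N(n)$}\label{secH}

Define
\begin{equation}\label{rhostar}
\rho^*:=\sup\bigl\{\rho(A_{hk}-\kappa_k\mu)\ :\ \mu\ne0,\ \gamma_{hk}(\mu)\ne0\bigr\},
\end{equation}
where $h/k$ and $\mu$ both vary. Since $\gamma_{01}(v_0)\ge1$, Lemma \ref{lemB} shows that $\rho^*>0$. By Lemma \ref{lemR}, the supremum is finite and is attained at finitely many pairs $(h_j/k_j,\mu_j)$. For these pairs write
\begin{equation*}
Z_j:=\bigl((A_{h_jk_j}-\kappa_{k_j}\mu_j)/s\bigr)^{s/(s+1)},\qquad(s+1)Z_j=\rho^*+i\tau_j,
\end{equation*}
and set
\begin{equation}\label{f}
f(n):=\sum_jc_j\,e(-nh_j/k_j)\,e^{i\tau_jX}\qquad\text{for}\qquad
c_j:=\frac{C_{h_jk_j}\,\gamma_{h_jk_j}(\mu_j)\,Z_j}{\sqrt{2\pi(1+1/s)}}\ne0.
\end{equation}

\begin{lemma}\label{mean}
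The mean value of $|f(n)|^2$ exists and equals $\sum_j|c_j|^2$.
\end{lemma}
\begin{proof}
The pairs $(h_j/k_j,\tau_j)$ are distinct, because $\tau_j$ determines $Z_j$, and $Z_j$ together with $h_j/k_j$ determines $\mu_j$. So it is enough to show that $e(n\theta)e^{i\tau X}$ has mean zero unless $\theta\in\Z$ and $\tau=0$.

The total variation of $e^{i\tau X}$ over $n\le L$ is $o(L)$. If $\theta\notin\Z$, the claim follows by partial summation. If $\theta\in\Z$ and $\tau\ne0$, we may replace the sum by the integral of $(s+1)X^se^{i\tau X}\,dX$, and this is $o(L)$ after an integration by parts.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmH}]
Put $N_1:=n^{\nu/2}$. Then $N_1=o(X)$, and Theorem \ref{thmS} with a small $\ee$ shows that $|p_s(n)-S_{N_1}(n)|\le e^{o(X)}$. In the range of the theorem we also have $\log2N=o(X)$. Hence, if $N_0$ is a large enough constant, Proposition \ref{tail} gives
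\begin{equation*}
S_{N_1}(n)-S_{N_0}(n)\ll e^{\rho^*X/2},\qquad H_N(n)-H_{N_0}(n)\ll e^{\rho^*X/2}.
\end{equation*}
We may assume that $N_0$ exceeds every $k_j$ and every $|\mu_j|$. Then
\begin{equation*}
p_s(n)-H_N(n)=\sum_{h/k\,:\ k\le N_0}\ \sum_{0<|\mu|\le N_0}T_{hk}(\mu;n)+O\bigl(e^{\rho^*X/2}\bigr).
\end{equation*}
This is a fixed finite sum. By \eqref{Jbd}, the terms that do not attain \eqref{rhostar} are $O(e^{\rho'X})$ for some $\rho'<\rho^*$. By \eqref{rhopos}, formula \eqref{wr} applies to the other terms, and it gives \eqref{Herr} with $f$ as in \eqref{f}.

Finally, $f$ is bounded, and its mean square is positive by Lemma \ref{mean}. So $|f|$ exceeds a positive constant on a set of positive lower density.
\end{proof}

For example, when $s=2$ we have $A_{01}\approx2.31516$ and $A_{01}-\kappa_1v_0\approx-8.8215-11.1367i$. Hence
\begin{equation*}
\rho(A_{01})\approx3.3074,\qquad\rho^*\ge\rho(A_{01}-\kappa_1v_0)\approx0.853.
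\end{equation*}
These are the values quoted after Theorem \ref{thmH}.

\section{The exact formula}

In this section $A:=A_{01}$, $\kappa:=\kappa_1$ and $\gamma:=\gamma_{01}$. We let $x$ be any fixed real number with $x>|b|$, and implied constants may depend on it.

\subsection{Expressing the Abel sum as an integral}
Define
\begin{equation}\label{J2}
J_2(B,x):=\frac1{2\pi i}\int_{\mathcal C}t^{-3/2}\exp\bigl(xt+Bt^{-1/s}\bigr)\,dt
=\sum_{m=0}^\infty\frac{B^mx^{m/s+1/2}}{m!\,\Gamma(m/s+3/2)}.
\end{equation}
Its second derivative with respect to $x$ is $J(B,x)$. For $\delta>0$ put
\begin{equation}\label{abel}
\Sigma_\delta(x):=(2\pi)^{-s/2}\sum_{\mu\in\mathcal M}\gamma(\mu)\,e^{\delta(A-\kappa\mu)}\,J_2(A-\kappa\mu,x).
\end{equation}
Let $\mathcal S$ be the sector $|\arg w|<\pi/(2s)$ and set $F(t):=e^{-bt}P(e^{-t})$. The case $k=1$ of Proposition \ref{trans} says that
\begin{equation}\label{G}
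G(w):=(2\pi)^{-s/2}\sum_{\mu\in\mathcal M}\gamma(\mu)\,e^{(A-\kappa\mu)w}=w^{s/2}F(w^{-s})\qquad(w\in\mathcal S).
\end{equation}

In \eqref{J2}, let $\mathcal C$ run along both sides of the negative real axis and around a large circle. If the circle is large enough, then $t^{-1/s}+\delta$ stays in a compact subset of $\mathcal S$, where the series \eqref{G} converges absolutely and uniformly. So \eqref{abel} converges absolutely and we may sum under the integral sign. Substituting $u=t^{-1/s}$ gives
\begin{equation}\label{uint}
\Sigma_\delta(x)=-\frac s{2\pi i}\int u^{s/2-1}\exp(xu^{-s})\,G(u+\delta)\,du.
\end{equation}
The path leaves $0$ along the ray $\arg u=\pi/s$, follows a small circular arc, and returns to $0$ along $\arg u=-\pi/s$.

\subsection{Passing to the limit}

\begin{prop}\label{riesz}
For $x>|b|$ we have
$\displaystyle\lim_{\delta\to0^+}\Sigma_\delta(x)=\sum_{m=0}^\infty p_s(m)\max(x-b-m,0).$
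\end{prop}
\begin{proof}
Assume $\delta\le1/2$. The integrand in \eqref{uint} is holomorphic near the simply connected set of $u\ne0$ with $|\arg u|\le\pi/s$ and $u+\delta\in\mathcal S$. Consider the curve
\begin{equation*}
u=w-\delta,\qquad w=(1+iy)^{-1/s}\in\mathcal S\qquad(y\text{ real}).
\end{equation*}
Here $u>0$ when $y=0$, $u$ is not real when $y\ne0$, and $u\to-\delta$ as $|y|\to\infty$. So there is a least $Y_\delta>0$ such that $|\arg u|=\pi/s$ at $y=\pm Y_\delta$. Clearly $Y_\delta\to\infty$ as $\delta\to0$. We deform the path in \eqref{uint} to the part $|y|\le Y_\delta$ of this curve, together with the two straight segments joining its ends to $0$.

\smallskip
\emph{The segments.} Here $u=re^{\pm\pi i/s}$, and $w=u+\delta$ lies in $\mathcal S$. Since $1+e^{\pi i/s}$ has argument $\pi/(2s)$, we must have $r<\delta$. Thus $|\exp(xu^{-s})|\le\exp(-x\delta^{-s})$. Both $|w|$ and $|\arg w|$ increase with $r$, so $\Re(w^{-s})$ decreases from $\delta^{-s}$ to $1$ along each segment, and $|w|\le1$. By \eqref{G},
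\begin{equation*}
|G(w)|\le P(e^{-1})\exp\bigl(|b|\delta^{-s}\bigr).
\end{equation*}
As $x>|b|$, the segments contribute $O(\delta)$.

\smallskip
\emph{The curve.} Here $\Im u=\Im w$ and $|\arg w|\le|\arg u|\le\pi/s\le\pi/2$. Hence $|u|\le|w|$. We claim that also $|w|\le4|u|$. If $|y|\le1$, this follows from $|w|\ge2^{-1/4}$ and $\delta\le1/2$. If $|y|\ge1$, then $|\arg w|\ge\pi/(4s)$ and
\begin{equation*}
\frac{|w|}{|u|}=\frac{\sin|\arg u|}{\sin|\arg w|}\le\frac{\sin(\pi/s)}{\sin(\pi/(4s))}\le4.
\end{equation*}
Since $\Re(w^{-s})=1$, it follows that
\begin{equation*}
\Re(u^{-s})=|u|^{-s}\cos(s\arg u)\le|u|^{-s}\cos(s\arg w)=|w/u|^s\le4^s.
\end{equation*}
Also $|G(w)|\le|w|^{s/2}F(1)$ and $|du/dy|=|w|^{s+1}/s$. So, as a function of $y$, the integrand is $O(|w|^{2s})=O(1/(1+y^2))$, uniformly in $\delta$.

\smallskip
By dominated convergence, and writing $t=w^{-s}=1+iy$,
\begin{equation*}
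\lim_{\delta\to0^+}\Sigma_\delta(x)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}F(t)\,e^{xt}\,\frac{dt}{t^2}.
\end{equation*}
Integrating $F(t)=\sum_mp_s(m)e^{-(m+b)t}$ term by term finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmE}]
Since $n>1+2|b|$, Proposition \ref{riesz} applies at the three points $x-1$, $x$ and $x+1$, where $x=n+b$. The second difference of $\max(x-b-m,0)$ over these points is $1$ if $m=n$ and $0$ otherwise. Therefore
\begin{equation*}
p_s(n)=\lim_{\delta\to0^+}\bigl(\Sigma_\delta(x+1)-2\Sigma_\delta(x)+\Sigma_\delta(x-1)\bigr).
\end{equation*}
As $J$ is the second derivative of $J_2$,
\begin{equation*}
J_2(B,x+1)-2J_2(B,x)+J_2(B,x-1)=\int_{-1}^1(1-|y|)\,J(B,x+y)\,dy.
\end{equation*}
The factor $e^{\delta A}$ in \eqref{abel} tends to $1$, and replacing $\delta$ by $\delta/\kappa$ gives \eqref{exact}.
\end{proof}

\end{document}
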